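\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Transient random walk in symmetric exclusion:\\
a short proof of the limit theorems and the Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avena, dos Santos and V\"ollering proved a law of large numbers, exponential
deviation bounds, a functional central limit theorem and an Einstein relation
for a random walk with strong drift driven by the simple symmetric exclusion
process on $\Z$. We give a short proof of all four results under the same
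hypotheses. Seen from the walker, the system is driven by an i.i.d.\ sequence.
This sequence defines a partial order on the jump attempts, with no reference to
the trajectory, and the walk regenerates at the attempts that are comparable with
all others. The only estimate on the model that is needed is a Chernoff bound for
a homogeneous random walk.
\end{abstract}

\section{Introduction: model, results and motivation}

\subsection{Model}

Let $\xi=(\xi_t)_{t\ge0}$ be the simple symmetric exclusion process on
$\{0,1\}^\Z$, in which the states of any two neighboring sites are exchanged at
rate $1$. It starts from the Bernoulli product measure of density $\rho\in[0,1]$.
Fix $\alpha_0,\alpha_1,\beta_0,\beta_1\in(0,\infty)$. Given $\xi$, the walk
$X=(X_t)_{t\ge0}$ starts at $0$ and, while $\xi_t(X_t)=i$, jumps one step to the
right at rate $\alpha_i$ and one step to the left at rate $\beta_i$. We denote by
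$\P$ the annealed law, which averages over both $\xi$ and $X$. The standing
assumption is
\begin{equation}\label{drift}
a-b>1,\qquad\text{where } a:=\alpha_0\wedge\alpha_1,\quad b:=\beta_0\vee\beta_1 .
\end{equation}

\subsection{Results}

The following four theorems are due to Avena, dos Santos and V\"ollering
\cite{ASV}. What is new here is their proof.

\begin{theorem}[Law of large numbers]\label{LLN}
There is a constant $v\ge a-b>1$ such that $X_t/t\to v$ as $t\to\infty$,
$\P$-a.s.\ and in $L^p$ for every $p\ge1$.
\end{theorem}

\begin{theorem}[Annealed large deviations]\label{LD}
For every $\epsilon>0$,
\[
\limsup_{t\to\infty}t^{-1}\log\P(|X_t-vt|\ge\epsilon t)<0 .
\]
\end{theorem}

\begin{theorem}[Annealed functional central limit theorem]\label{CLT}
There is $\sigma\in(0,\infty)$ such that, under $\P$, the processes
$\big(n^{-1/2}(X_{nt}-vnt)\big)_{t\ge0}$ converge in law in the Skorohod topology
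to $\sigma B$, with $B$ a standard Brownian motion.
\end{theorem}

\begin{theorem}[Einstein relation]\label{ER}
Let $\rho\in(0,1)$, let $\alpha,\beta>0$ satisfy $\alpha-\beta>1$, and let
$F_0,F_1\in\R$ satisfy $F_0+F_1=1$. Put $\rho_1=\rho$ and $\rho_0=1-\rho$.
Suppose that, as $\lambda\downarrow0$,
\[
\alpha_i=\alpha\exp\{F_i\lambda/\rho_i+o(\lambda)\},\qquad
\beta_i=\beta\exp\{-F_i\lambda/\rho_i+o(\lambda)\},\qquad i=0,1 .
\]
Then \eqref{drift} holds for small $\lambda$, and the speed $v(\lambda)$ satisfies
\[
\lim_{\lambda\downarrow0}\frac{v(\lambda)-v(0)}{\lambda}=\alpha+\beta ,
\]
where $v(0)=\alpha-\beta$ is the speed of the unperturbed walk.
\end{theorem}

Section~\ref{sec:construction} constructs the i.i.d.\ sequence and the partial
order. Section~\ref{sec:regeneration} obtains regeneration times with exponential
moments, and Section~\ref{sec:limits} deduces the four theorems. From the
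literature we use only the graphical representation of the exclusion process and
textbook facts on sums of independent variables and weak convergence.

\subsection{Random walks on the exclusion process}

Regeneration times are a standard tool for ballistic walks in static random
environments \cite{SZ}, and approximate versions of them apply to uniformly mixing
dynamic environments \cite{AHR}. The exclusion process mixes too slowly for the
latter method. The insight of \cite{ASV} is that, under \eqref{drift}, the walker
outruns the part of the environment it has inspected.

Later work treats discrete-time walkers in much harder regimes. Huveneers and
Simenhaus \cite{HS} prove a law of large numbers and an invariance principle for
very fast and very slow exclusion dynamics, by multiscale analysis followed by a
renewal construction. Hil\'ario, Kious and Teixeira \cite{HKT} use that
construction to prove the law of large numbers at all but at most two densities,
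and the invariance principle when the speed is nonzero. Conchon-Kerjan and
Palaniappan \cite{CP} obtain the law of large numbers at all but countably many
densities, for a general class of environments, by finite-range approximation. We
stay within \eqref{drift} and aim only at simplicity.

\subsection{The simplification and its sources}

In \cite{ASV}, the walker waits until it has passed all the inspected particles
and holes, and then tries never to meet them again. These times depend on the
trajectory. Their analysis takes three conditional exponential estimates: for the
waiting time, for the time of failure, and for the lead of the inspected region at
the time of failure. It also takes a description of the environment at stopping
times.

Here we record the randomness in the frame of the walker and reveal the state of a
particle or hole only when it is first needed. The model is then a function of an
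i.i.d.\ sequence, and the position of everything inspected is bounded by
compositions of i.i.d.\ nondecreasing maps. These maps define a relation
$j\prec k$ between jump attempts. By monotonicity, \emph{both the relation and its
negation are transitive}. Because of this, the single bound
$\P(j\nprec k)\le q^{k-j}$ replaces the three estimates above, and no overshoot
has to be controlled. Regeneration becomes a statement about the i.i.d.\ sequence
alone. The same Chernoff bound gives the Einstein relation, with a quadratic error
term.

Several ingredients are borrowed. From \cite{ASV} come the bookkeeping of
inspected agents, the comparison with the worst possible step, the paths that cross
arrows only to the right, and the idea of restarting after a failure. Elements of a
random partial order that are comparable with all others are the \emph{posts} of
Alon, Bollob\'as, Brightwell and Janson \cite{ABBJ}. Their renewal structure in
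random directed graphs, and their construction by repeated trials, are developed by
Denisov, Foss and Konstantopoulos \cite{DFK}; see also \cite{FKMR}. The splitting
into a past and a future event in the proof of Theorem~\ref{reg} is an instance of
the scheme of Kuczek \cite{K} and Foss and Zachary \cite{FZ}. Our contribution is
the reduction of the model to such an order, and the use of the two
transitivities.

\section{Construction of the model}\label{sec:construction}

\subsection{Graphical representation}

We use the stirring construction of $\xi$ (see \cite[Chapter VIII]{L}). Each edge
of $\Z$ carries an independent rate-$1$ Poisson process of \emph{arrows}. Each site
holds one \emph{agent}, and at an arrow the agents at the two ends of the edge
change places. The agents have i.i.d.\ Bernoulli$(\rho)$ \emph{colors},
independent of the arrows, and $\xi_t(x)$ is the color of the agent at $x$ at time
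$t$.

Let $\Lambda:=(\alpha_0\vee\alpha_1)+b$. Independently of the above, take the
points $t_1<t_2<\cdots$ of a Poisson process of rate $\Lambda$, with $t_0:=0$, and
i.i.d.\ variables $U_n$ uniform on $[0,\Lambda]$. Set
\[
d_n(i):=\ind_{\{U_n<\alpha_i\}}-\ind_{\{U_n>\Lambda-\beta_i\}},\qquad
m_n:=d_n(0)\wedge d_n(1)=\ind_{\{U_n<a\}}-\ind_{\{U_n>\Lambda-b\}} .
\]
At time $t_n$, its $n$th \emph{attempt}, the walker moves by $\Delta_n:=d_n(i)$,
where $i$ is the color of the agent at its site. This produces the required rates,
and $\Delta_n\ge m_n$.

The color matters only if $d_n(0)\ne d_n(1)$. In that case we call the attempt a
\emph{reading}, and say that the agent at the walker's site is \emph{read}. At a
reading, $m_n\le0$ and $|d_n(0)-d_n(1)|=1$.

\subsection{The noise seen from the walker}\label{sec:noise}

For $n\ge1$ define $\omega_n:=(E_n,I_n,U_n,\eta_n)$ as follows.
\begin{itemize}
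\item $E_n:=t_n-t_{n-1}$.
\item $I_n$ is the set of arrows in the time strip $(t_{n-1},t_n]$, translated so
that the space-time point $(X_{t_{n-1}},t_{n-1})$ becomes the origin.
\item If attempt $n$ reads an agent for the first time, $\eta_n$ is the color of
that agent. Otherwise $\eta_n$ is the $n$th term of an independent sequence of
spare Bernoulli$(\rho)$ coins.
\end{itemize}

The walk is a function of $\omega=(\omega_n)_{n\ge1}$, computed by the following
\emph{recipe}. Keep a list, initially empty, of the agents read so far, with their
colors and their positions relative to the walker. To process $\omega_n$:
\begin{enumerate}
\item Move each entry along the arrows of $I_n$.
\item If $d_n(0)=d_n(1)$, this common value is $\Delta_n$. Otherwise
$\Delta_n=d_n(i)$, where $i$ is the color of the entry at position $0$; if there is
no such entry, first create one with color $\eta_n$.
\item Subtract $\Delta_n$ from the position of each entry.
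\end{enumerate}

\begin{lemma}\label{iid}
The $\omega_n$ are i.i.d., and $(E_n,I_n)$, $U_n$, $\eta_n$ are independent. The
variable $E_n$ is exponential of rate $\Lambda$; given $E_n$, the set $I_n$ is a
rate-$1$ arrow process on a strip of height $E_n$; $U_n$ is uniform on
$[0,\Lambda]$; and $\eta_n$ is Bernoulli$(\rho)$.
\end{lemma}

\begin{proof}
By the recipe, $\omega_1,\dots,\omega_{n-1}$ determine the walk up to $t_{n-1}$,
hence the untranslated arrows up to that time and the set of agents already read.
We show by induction that, given $\omega_1,\dots,\omega_{n-1}$, all unused
variables are independent and have their original laws. These are the colors of the
unread agents, the arrows and attempt times after $t_{n-1}$ (with time counted from
$t_{n-1}$), and the uniforms and spare coins of index at least $n$.

This is clear for $n=1$. Assume it for $n$. A known translation does not change the
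law of the arrows, so $(E_n,I_n)$ and $U_n$ have the stated joint conditional law.
After they are revealed, the later arrows and attempt times are still independent
Poisson processes, by the strong Markov property at $t_n$. Moreover, we now know
which of the unused Bernoulli variables is $\eta_n$. So $\eta_n$ is conditionally
Bernoulli$(\rho)$, and revealing it does not affect the others.
\end{proof}

\subsection{A partial order on the attempts}

Start a path from $x$ at the bottom of $I_n$, run it forward in time, and let it
cross an arrow exactly when the arrow leads to the right. Call its endpoint
$\psi_n(x)$. Given $E_n$, the variable $\psi_n(x)-x$ is Poisson with mean $E_n$.
Two such paths cannot cross without merging, so $\psi_n$ is nondecreasing. An agent
cannot overtake such a path, because when it steps to the right from the site of the
path, the path steps with it. Put
\[
\phi_n(x):=\psi_n(x)-m_n,\qquad
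\Phi_{j,k}:=\phi_k\circ\dots\circ\phi_{j+1}\quad(0\le j<k),\qquad
\Phi_{j,j}:=\mathrm{id}.
\]
Let $y_n$ be the position of a given agent relative to the walker just after
attempt $n$. Since $\Delta_n\ge m_n$, the bound $y_{n-1}\le x$ implies
$y_n\le\phi_n(x)$. If the agent is read at attempt $n$, the same bound implies
$\psi_n(x)\ge0$. Hence, for $i<k$,
\begin{equation}\label{barrier}
\text{if $y_i\le x$ and the agent is read at attempt $k$, then }\
\psi_k(\Phi_{i,k-1}(x))\ge0 .
\end{equation}

For integers $0\le j<k$, write
\[
j\prec k\ \text{ if }\ \Phi_{j,k}(0)<0,\qquad\quad
j\nprec k\ \text{ if }\ \Phi_{j,k}(0)\ge0 .
\]
Which case occurs depends only on $\omega_{j+1},\dots,\omega_k$, by a rule that is
invariant under shifts of the indices.

By \eqref{drift} we can fix $z$ with $1<z<a/(b+1)$. Lemma~\ref{iid} gives
\begin{equation}\label{q}
q:=\E\big[z^{\phi_1(0)}\big]=\E\big[z^{\psi_1(0)}\big]\,\E\big[z^{-m_1}\big]
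=\frac{\Lambda+(z-1)(b-a/z)}{\Lambda-(z-1)}<1 ,
\end{equation}
where we used $z-1<\Lambda$ and $b-a/z<-1$.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] If $j\prec k\prec l$, then $j\prec l$. If $j\nprec k\nprec l$, then
$j\nprec l$.
\item[(b)] $\P(\Phi_{j,k}(x)\ge y)\le z^{x-y}q^{k-j}$ for $x,y\in\Z$. In
particular, $\P(j\nprec k)\le q^{k-j}$.
\item[(c)] If attempts $i<k$ read the same agent, then $i-1\nprec k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Phi_{j,l}(0)=\Phi_{k,l}(\Phi_{j,k}(0))$, and $\Phi_{k,l}$ is
nondecreasing.

(b) The maps $\phi_n$ are i.i.d., and the law of $\phi_n(x)-x$ does not depend on
$x$. Therefore $\E[z^{\Phi_{j,k}(x)}]=z^xq^{k-j}$, and Markov's inequality applies.

(c) The agent satisfies $y_i=-\Delta_i\le-m_i\le\phi_i(0)$. By \eqref{barrier},
$\psi_k(\Phi_{i-1,k-1}(0))\ge0$. Since attempt $k$ is a reading, $m_k\le0$, and so
$\Phi_{i-1,k}(0)\ge0$.
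\end{proof}

\section{Regeneration}\label{sec:regeneration}

Call $n\ge1$ a \emph{record} if $j\prec n$ for all $0\le j<n$. Let
\[
\Gamma_n:=\{n\prec k\text{ for all }k>n\},\qquad \Gamma:=\Gamma_0 .
\]
A \emph{post} is a record $n$ for which $\Gamma_n$ occurs. Let $N$ be the first
post, and write $\theta^n\omega:=(\omega_{n+k})_{k\ge1}$. By the transitivity of
$\prec$,
\begin{equation}\label{restart}
\text{if $n$ is a record and $l\ge1$, then}\quad
n+l\text{ is a post of }\omega\iff l\text{ is a post of }\theta^n\omega .
\end{equation}

\begin{lemma}\label{tail}
$\P(\Gamma)>0$, and $\E[w^N]<\infty$ for some $w>1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{order}(b) and Borel--Cantelli, a.s.\ only finitely many $k$ satisfy
$0\nprec k$. Let $k$ be the last one, or $k=0$ if there is none. Then $\Gamma_k$
occurs, since $k\nprec l$ would give $0\nprec l$. Thus the events
$\Gamma_0,\Gamma_1,\dots$ cover a set of full measure. They all have the same
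probability, so $\P(\Gamma)>0$. By independence, the event
$A:=\{N=1\}=\{0\prec1\}\cap\Gamma_1$ has probability at least
$(1-q)\P(\Gamma)>0$.

Let $S$ be the first record $r$ by which $A$ is seen to fail, meaning that
$0\nprec1$ or that $1\nprec k$ for some $k\le r$. This is a stopping time for
$\omega$, and $S=\infty$ on $A$. We claim that, for $n\ge1$,
\begin{equation}\label{S}
\P(A^c,\,S>2n)\le\sum_{k>n}\P(1\nprec k)+\sum_{j=0}^{n}\P(j\nprec 2n)
\le\frac{2q^n}{1-q}.
\end{equation}
Indeed, on this event either $1\nprec k$ for some $k>n$, or there is no record in
$(n,2n]$. In the second case, start at $2n$ and move repeatedly from the current
index $l$ to some $j$ with $j\nprec l$, until an index $j\le n$ is reached. By the
transitivity of $\nprec$, this last index satisfies $j\nprec2n$. This proves
\eqref{S}.

So $A^c=\{S<\infty\}$ a.s., and by dominated convergence we can choose $w>1$ with
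$c:=\E[w^S;S<\infty]<1$. On $\{S<\infty\}$ we have $N\le S+N\circ\theta^S$, by
\eqref{restart}. Since $S$ is a stopping time for an i.i.d.\ sequence,
\[
\E\big[w^{N\wedge L}\big]\le w+c\,\E\big[w^{N\wedge L}\big]
\qquad\text{for every }L\ge1 .
\]
Letting $L\to\infty$ gives $\E[w^N]\le w/(1-c)$.
\end{proof}

Put $\tau:=t_N$. Let $N_1<N_2<\cdots$ be the successive posts, let $N_0:=0$, and
let $T_i:=t_{N_i}$. The $i$th \emph{block} is
\[
\Big(N_i-N_{i-1},\ T_i-T_{i-1},\
\big(X_{T_{i-1}+s}-X_{T_{i-1}}\big)_{0\le s\le T_i-T_{i-1}}\Big).
\]
The next theorem is the counterpart of the regeneration theorem of \cite{ASV} and
of the moment bounds that accompany it. The auxiliary objects $\tau$ and $\Gamma$
are not the same as theirs.

\begin{theorem}\label{reg}
Under both $\P$ and $\P(\,\cdot\mid\Gamma)$, the following hold.
\begin{enumerate}
\item[(a)] $N$ and $\tau$ have exponentially decaying tails.
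\item[(b)] Given $\tau$ and $(X_s)_{s\le\tau}$, the process
$(X_{\tau+s}-X_\tau)_{s\ge0}$ has law $\P(X\in\cdot\mid\Gamma)$.
\item[(c)] There are infinitely many posts, and the blocks are independent. Each
block after the first has the law of the first block under
$\P(\,\cdot\mid\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{tail} and
$\P(\tau>2n/\Lambda)\le\P(N>n)+\P(t_n>2n/\Lambda)$. Parts (b) and (c) rest on two
observations.

\emph{The noise regenerates.} If $n$ is a post, then $l\prec n\prec k$ whenever
$l<n<k$. In that case, whether an earlier index is a post, and whether $\Gamma$
occurs, is decided by the order on $\{0,\dots,n\}$. Hence
\[
\{N=n\}=G_n\cap\Gamma_n,\qquad \Gamma\cap\{N=n\}=G_n'\cap\Gamma_n,
\]
with $G_n$ and $G_n'$ determined by $\omega_1,\dots,\omega_n$. Now
$\Gamma_n=\{\theta^n\omega\in\Gamma\}$, and $\theta^n\omega$ is independent of
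$\omega_1,\dots,\omega_n$. So, under either measure, the conditional law of
$\theta^N\omega$ given $(N,\omega_1,\dots,\omega_N)$ is
$\P(\omega\in\cdot\mid\Gamma)$.

\emph{The walk forgets its past.} If $i\le N<k$, then $i-1\prec N\prec k$. By
Lemma~\ref{order}(c), no agent read up to attempt $N$ is read afterwards. Thus the
entries on the list of Section~\ref{sec:noise} after attempt $N$ are never
consulted again. Entries are moved separately from one another, so deleting these
entries changes no later step. In other words, $(X_{\tau+s}-X_\tau)_{s\ge0}$ is the
walk that the recipe produces from $\theta^N\omega$.

The first block is a function of $(N,\omega_1,\dots,\omega_N)$, so (b) follows. By
\eqref{restart}, the later blocks of $\omega$ are the blocks of $\theta^N\omega$,
and (c) follows by iteration.
\end{proof}

\section{Limit theorems}\label{sec:limits}

\subsection{Proofs of Theorems \ref{LLN}--\ref{CLT}}

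What remains is the usual renewal argument. Set
\[
\mu:=\E[\tau\mid\Gamma],\qquad v:=\E[X_\tau\mid\Gamma]/\mu,\qquad
W_i:=X_{T_i}-vT_i ,
\]
and
\[
D_i:=\sup_{T_{i-1}\le s\le T_i}|X_s-vs-W_{i-1}|
\le(N_i-N_{i-1})+|v|(T_i-T_{i-1}).
\]
By Theorem~\ref{reg}, the $D_i$ have a common exponential moment. The increments
$W_i-W_{i-1}$ are independent and bounded in modulus by $D_i$. For $i\ge2$ they are
identically distributed and centered.

\begin{proof}[Proof of Theorems \ref{LLN} and \ref{LD}]
Let $n:=\lceil2t/\mu\rceil+1$. On $\{T_n>t\}$,
\[
\sup_{s\le t}|X_s-vs|\le\max_{i\le n}|W_i|+\max_{i\le n}D_i .
\]
The time $T_n$ is at least a sum of $n-1\ge2t/\mu$ positive i.i.d.\ variables of
mean $\mu$, so $\P(T_n\le t)$ is exponentially small in $t$. So is
$\P(D_i\ge\epsilon t/2)$, uniformly in $i$. There is a constant $C$ such that
$\E[e^{\pm uW_i}]\le Ce^{Cu^2i}$ for all $i$ and all small $u>0$. Hence, for
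$i\le n$,
\[
\P(|W_i|\ge\epsilon t/2)\le2C\exp(Cu^2n-u\epsilon t/2),
\]
which is exponentially small in $t$ for a small enough fixed $u$. By a union bound,
$\P(\sup_{s\le t}|X_s-vs|\ge\epsilon t)$ decays exponentially. This proves
Theorem~\ref{LD}, and Borel--Cantelli along integer $t$ gives $X_t/t\to v$ a.s.

Since $|X_t|$ is at most a Poisson variable of mean $\Lambda t$, the family
$(X_t/t)_{t\ge1}$ is bounded in every $L^p$. So the convergence also holds in every
$L^p$. Finally, $X_{t_n}\ge m_1+\dots+m_n$ and $t_n/n\to1/\Lambda$, whence
$v\ge\Lambda\E[m_1]=a-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Let $\sigma^2:=\E[(X_\tau-v\tau)^2\mid\Gamma]/\mu<\infty$. The law of $\tau$ has no
atoms, because $\tau\in\{t_1,t_2,\dots\}$. As $X_\tau$ is an integer and $v\ne0$,
we get $X_\tau\ne v\tau$ a.s., and so $\sigma>0$.

By Donsker's theorem, $(n^{-1/2}W_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to
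$\sigma\sqrt\mu\,B$. Let $k_t:=\max\{i:T_i\le t\}$. By the strong law,
$k_{nt}/n\to t/\mu$ a.s., locally uniformly in $t$. Weak convergence to a continuous
process is preserved under random time changes that converge locally uniformly to a
deterministic continuous one \cite[Section 17]{B}. Thus
$(n^{-1/2}W_{k_{nt}})_{t\ge0}$ converges in law to $\sigma B$. To finish, note that
$|X_t-vt-W_{k_t}|\le D_{k_t+1}$ and that $n^{-1/2}\max_{i\le n}D_i\to0$ a.s.
\end{proof}

\subsection{Einstein relation: proof of Theorem \ref{ER}}

The walker detects correlations in the environment only by reading an agent twice,
and this is a second-order effect. Put
\[
\bar v:=\rho(\alpha_1-\beta_1)+(1-\rho)(\alpha_0-\beta_0),\qquad
\delta:=|\alpha_1-\alpha_0|+|\beta_1-\beta_0| .
\]

\begin{proposition}\label{second}
With $z$ and $q$ as in \eqref{q},
\[
|v-\bar v|\le\frac{z^2q}{\Lambda(1-q)}\,\delta^2 .
\]
\end{proposition}

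\begin{proof}
By Lemma~\ref{iid}, $\E[d_k(\eta_k)]=\bar v/\Lambda$. The step $\Delta_k$ equals
$d_k(\eta_k)$ unless attempt $k$ reads an agent that was read at some attempt
$i<k$, in which case the two differ by at most $1$. For a given $i$, this requires
both attempts to be readings, an event that depends only on $(U_i,U_k)$ and has
probability $(\delta/\Lambda)^2$. Since $y_i=-\Delta_i\le1$, by \eqref{barrier} it
also requires $\psi_k(\Phi_{i,k-1}(1))\ge0$. This second event is independent of
$(U_i,U_k)$. It implies $\Phi_{i,k}(1)\ge-1$, so its probability is at most
$z^2q^{k-i}$ by Lemma~\ref{order}(b). Summing over $i$,
\[
\big|\E[\Delta_k]-\bar v/\Lambda\big|\le(\delta/\Lambda)^2\,\frac{z^2q}{1-q}
\qquad\text{for all }k .
\]
By Theorem~\ref{LLN} and bounded convergence,
$n^{-1}\sum_{k\le n}\E[\Delta_k]=\E[X_{t_n}/n]\to v/\Lambda$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ER}]
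As $\lambda\downarrow0$, we have $a\to\alpha$, $b\to\beta$,
$\Lambda\to\alpha+\beta$ and $\delta=O(\lambda)$. Fix $z\in(1,\alpha/(\beta+1))$.
For small $\lambda$, condition \eqref{drift} holds and $z<a/(b+1)$, and by
\eqref{q} the number $q$ tends to a limit smaller than $1$.
Proposition~\ref{second} therefore gives $v(\lambda)=\bar v+O(\lambda^2)$. Since
$\alpha_i-\beta_i=\alpha-\beta+(\alpha+\beta)F_i\lambda/\rho_i+o(\lambda)$, we
conclude that
\[
v(\lambda)=\alpha-\beta+(\alpha+\beta)(F_0+F_1)\lambda+o(\lambda)
=v(0)+(\alpha+\beta)\lambda+o(\lambda).\qedhere
\]
\end{proof}

\end{document}
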